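\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\multi}{\binom{K}{\mathbf{k}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title{The size of tropical descendant invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N10, 14N35, 14T90, 14M25, 52A39}
\keywords{Enumerative geometry, tropical descendant invariants}

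\begin{abstract}
Rational descendant log Gromov--Witten invariants of toric varieties are counts of tropical curves, and recursions compute several families of them. We study when these numbers vanish and how large they are. The dimension, the contact orders, the incidence conditions and the powers of the $\psi$-classes are arbitrary, except that one condition is a point. We give a system of Hall type inequalities. If one of them fails, the invariant is zero. If they hold with a margin depending only on the dimension, the invariant is positive and equals an explicit sum of products of determinants, up to a factor that is simply exponential in the number of ends and markings and polynomial, of bounded degree, in the slopes. We deduce a product formula for toric surfaces, which covers any number of $\psi$-conditions paired with lines, and a polynomial time approximation algorithm in each fixed dimension.
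\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The number of solutions of a general sparse polynomial system is a mixed volume \cite{Be}. This formula also tells us when there are no solutions, and how their number depends on the Newton polytopes. Much less is known for rational curves in toric varieties. The correspondence theorems of \cite{Mi,NS,AG,MR} turn their log Gromov--Witten invariants into tropical counts, which one can then try to compute recursively. For the plane, Markwig and Rau \cite{MaRa} did this when all $\psi$-classes are paired with points. Blomme and Markwig \cite{BM} treated the invariants $\ang{\psi^kL}_d$, which enter Gross's mirror theorem \cite{Gr}, and the invariants $\ang{\psi L,\psi L}_d$. Their recursions have terms of both signs, so neither the positivity nor the size of the result can be read off.

In this paper we address these two questions in every dimension, uniformly in the degree and in the insertions. We fix $r\geq2$. Throughout, $c$ and $C$ are positive constants that depend only on $r$ and may change from line to line. The same goes for the constants in $O(\cdot)$ and for the word \emph{bounded}.

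\begin{defi}
A \emph{problem} $\cP$ consists of the following data:
\begin{itemize}[label=-]
\item a degree $\Delta=(v_j)_{j\in J}$, that is, $m=|J|$ vectors in $\ZZ^r$ with sum zero, called \emph{ends};
\item for each \emph{marking} $i=1,\dots,n$, a surjection $\pi_i:\ZZ^r\to\ZZ^{d_i+1}$ with $d_i\geq0$, whose kernel spans a subspace $U_i\subset\RR^r$;
\item integers $k_0,\dots,k_n\geq0$.
\end{itemize}
With $D=\sum d_i$ and $K=\sum k_i$, we require $m=D+K+2$. We write
$$N(\cP)=\ang{\psi^{k_0}P,\psi^{k_1}U_1,\dots,\psi^{k_n}U_n}_\Delta$$
for the rational tropical descendant invariant with labelled ends, in which an additional marking $0$ goes to a point $P$ and the marking $i$ goes to a general translate of $U_i$.
\end{defi}

By \cite{AG,MR}, this is the descendant log Gromov--Witten invariant of a toric compactification of $(\CC^*)^r$ with contact orders $\Delta$. Constraints given by other effective tropical cycles reduce to linear ones, see Lemma \ref{lem-cycles}.

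For a set $S\subset J$ of size $d_i$, we have a linear form on $\RR^r$, defined up to sign:
$$\xi_{i,S}(v)=\det\big((\pi_iv_j)_{j\in S},\,\pi_iv\big).$$
A \emph{selection} is a family of disjoint sets $S_i\subset J$ with $|S_i|=d_i$ and $\xi_{i,S_i}\neq0$. We set
$$W(\cP)=\sum_{\text{selections}}\ \prod_{i=1}^n\ \sum_{l\in J}|\xi_{i,S_i}(v_l)|,\qquad \multi=\frac{K!}{k_0!\cdots k_n!}.$$
For a linear subspace $V\subset\RR^r$, let
$$\delta(V)=\#\{j\in J: v_j\notin V\}-\sum_{i=1}^n(d_i-\dim\pi_iV)_+,$$
where $x_+=\max(x,0)$. The \emph{margin} $\delta(\cP)$ is the minimum of $\delta(V)$ over $0\neq V\neq\RR^r$. Finally, let $H\geq1$ be an upper bound for all the numbers $|\xi_{i,S}(v_l)|$.

\begin{theo}\label{thm-main}
There is a constant $C=C(r)$ such that the following holds for every problem $\cP$ with non-zero ends.
\begin{enumerate}[label=(\roman*)]
\item We have $N(\cP)\leq 11^{m+n}\multi W(\cP)$.
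\item If $\delta(\cP)<0$, then $N(\cP)=0$.
\item If $\delta(\cP)\geq C$, then $N(\cP)>0$ and
$$\boxed{\ C^{-(m+n)}H^{-C}\multi W(\cP)\ \leq\ N(\cP)\ \leq\ 11^{m+n}\multi W(\cP).\ }$$
\end{enumerate}
\end{theo}

To compare the error with the main term, note that $W$ typically grows like a power of $n!$, and that it is homogeneous of degree $D+n$ in $\Delta$. The exponent of $H$ does not grow with the problem. Here are three consequences, proved in Section \ref{sec-cases}.
\begin{enumerate}
\item For toric surfaces, $W$ is a product. In the notation of \cite{BM}, for large $d$ and any $b$ line constraints with $K=k_1+\dots+k_b\leq3d-2$, we get
$$\ang{\psi^{k_1}L,\dots,\psi^{k_b}L}_d=\frac{K!}{k_1!\cdots k_b!}\ d^{\,3d-2K+b}\ e^{O(d+b)}.$$
\item For point constraints in $\RR^r$, the size of the invariant is given by minimizing a symmetric function of the lengths of the ends over $SL_r(\RR)$.
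\item In the range of (iii), the invariants can be approximated in deterministic polynomial time.
\end{enumerate}

The growth of curve counts has mostly been studied for multiples of one class on one variety. Di Francesco and Itzykson \cite{DI} showed that the number of rational plane curves of degree $d$ through $3d-1$ points is $(3d-1)!\,e^{O(d)}$. Itenberg, Kharlamov and Shustin \cite{IKS,IKS2} obtained logarithmic asymptotics on other rational surfaces. Upper bounds were recently given by McLean \cite{McL} for genus zero Gromov--Witten invariants, and by Simms \cite{Si} for the log invariants of projective space with its toric boundary. For products of pulled back $\psi$-classes on $\overline M_{0,n}$, Brakensiek, Eur, Larson and Li \cite{BELL} proved a Hall type positivity criterion and an upper bound by weighted matchings. Our proof of (i) uses their idea of intersecting in a product of projective lines. The main content of Theorem \ref{thm-main} is the lower bound, which says that this B\'ezout bound is nearly attained. We know of no earlier lower bound of this kind that is uniform in the contact orders.

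To prove it, we move one constraint far away, as in the tropical Caporaso--Harris formula \cite{GM} and in \cite[\S4]{BM}. We keep only the solutions that reach this constraint along one branch ending in free ends. This gives an inequality without signs, in which a group of ends is replaced by its sum. We then show that $W$ satisfies the opposite inequality up to a constant. This step uses Gurvits's capacity bound \cite{Gu}, together with an exchange argument that repairs the cancellations occurring when ends are added up. The last few constraints are handled by a reserve of ends and markings set aside in advance, in the spirit of the absorbing method \cite{RRS}.

The theorem is an estimate and does not compute the invariants exactly. We do not decide the vanishing in the window $0\leq\delta(\cP)<C$, in which exceptions occur (Example \ref{ex-conics}), and we do not try to optimize $C$.

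Section \ref{sec-problems} writes the enumerative problem as a system of equations and proves (i) and (ii). Section \ref{sec-infinity} contains the degeneration, and Section \ref{sec-lower} the proof of (iii). Section \ref{sec-cases} works out the special cases.

\section{Enumerative problems and the upper bound}\label{sec-problems}

\subsection{The equations}

Let $M=M_{0,m+n+1}$, and put the marking $0$ at $\infty$. A point of $M$ is a family of distinct complex numbers $z_a$, $a\in J\sqcup\{1,\dots,n\}$, up to affine transformations. It carries a unique map to $(\CC^*)^r$ of degree $\Delta$ with $f(\infty)=1$, namely $f(z)=\prod_j(z-z_j)^{v_j}$. The linear systems $|\psi_i|$ define the Kapranov maps \cite{Ka}
$$\kappa_i=\big[1/(z_a-z_i)\big]_{a\neq i}\quad(i\geq1),\qquad \kappa_0=\big[z_a-z_b\big]_{a\neq b}\quad(b\text{ any fixed index}),$$
each of which is an open embedding of $M$ into $\PP^{m+n-2}$. We consider the following equations on $M$:
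\begin{align}
\prod_{j\in J}(z_i-z_j)^{\pi_iv_j}&=q_i\in(\CC^*)^{d_i+1} &&(1\leq i\leq n),\label{eq-inc}\\
\sum_{a\neq i}\frac{\lambda_{i\ell a}}{z_a-z_i}&=0 &&(1\leq i\leq n,\ 1\leq\ell\leq k_i),\label{eq-psi}\\
\sum_a\lambda_{0\ell a}z_a&=0 &&\Big(1\leq\ell\leq k_0,\ \sum_a\lambda_{0\ell a}=0\Big).\label{eq-psi0}
\end{align}
There are $D+n+K=\dim M$ of them. The $\psi$-classes of the log moduli space are pulled back from $\overline M_{0,m+n+1}$, and the invariant is the actual number of curves that meet general translates of the subtori and satisfy general $\psi$-conditions \cite[Theorems 1.1 and 1.2, Proposition 3.4]{MR}. Hence $N(\cP)$ is the number of solutions of \eqref{eq-inc}--\eqref{eq-psi0} for general $(q,\lambda)$. We take this as the definition of $N(\cP)$ when some ends are zero, which will happen in the course of the proof.

The triples $(z,q,\lambda)$ satisfying the equations form a smooth irreducible variety, of the same dimension as the parameter space. So all solutions are non-degenerate for general parameters. For arbitrary parameters, there are at most $N(\cP)$ non-degenerate solutions.

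\begin{lem}\label{lem-psi}
\begin{enumerate}[label=(\roman*)]
\item If $n=0$, then $N(\cP)=1$.
\item Whether $N(\cP)>0$ does not depend on how $K$ is split into $k_0,\dots,k_n$.
\item If $\cP'$ is obtained by lowering some $k_i$ by one and raising $k_0$ by one, then $N(\cP')\leq(m+n)N(\cP)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the equations fix a general point of the target of $\kappa_0$. For (ii), the locus defined by \eqref{eq-inc} for general $q$ is either empty or of dimension $K$. A general hyperplane section under any embedding $\kappa_i$ lowers a positive dimension by exactly one. So $N(\cP)>0$ if and only if this locus is non-empty. In (iii), the equations common to both problems define a curve, and $N(\cP)$, $N(\cP')$ are its degrees under $\kappa_i$, $\kappa_0$. The map $\kappa_0\circ\kappa_i^{-1}$ is the standard Cremona map, of degree $m+n-2$.
\end{proof}

\subsection{Selections}

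The condition $\xi_{i,S}\neq0$ means that the vectors $\pi_iv_j$, $j\in S$, are independent. We also consider selections for a subset $I$ of the markings, inside a subset $A$ of the ends.

\begin{lem}\label{lem-selection}
\begin{enumerate}[label=(\roman*)]
\item There is a selection for $I$ in $A$ if and only if, for all subspaces $V$,
$$\#\{j\in A:v_j\notin V\}\geq\sum_{i\in I}(d_i-\dim\pi_iV)_+.$$
\item Let $j\in A$, and assume that there is a selection for $I$ in $A\setminus\{j\}$. Given any selection for $I$ in $A$, there are distinct $a_0,\dots,a_t=j$ in $A$, with $t\leq r+1$ and $a_0$ unused, such that putting each $a_{s-1}$ in the place of $a_s$ gives a selection in $A\setminus\{j\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By the matroid union theorem \cite[Chapter 42]{Sch}, a selection exists if and only if
$$|A\setminus Y|+\sum_{i\in I}\min\big(d_i,\dim\pi_i\ang{Y}\big)\geq\sum_{i\in I}d_i\quad\text{for all }Y\subset A,$$
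where $\ang{Y}$ is the span of the ends in $Y$. It suffices to test the sets $Y$ of all ends of $A$ in a subspace, and this gives (i).

For (ii), draw an arrow $a\to b$ if $b\in S_i$ and $\pi_iv_a\notin\pi_i\ang{S_i\setminus b}$. Let $A_t$ be the set of ends reached from an unused end by at most $t$ arrows. Then $A_{t+1}$ depends only on $\ang{A_t}$. These spans increase, so $A'=A_{r+1}$ contains every reachable end. If $j\in A'$, take a shortest path to $j$. It has no shortcuts, so in each $S_i$ the exchange is triangular and preserves independence (the unique matching lemma, \cite[Chapter 39]{Sch}).

Suppose $j\notin A'$, and let $V=\ang{A'}$. For each $i$, either $S_i\subset A'$, or
$$\pi_iV\subset\bigcap_{b\in S_i\setminus A'}\pi_i\ang{S_i\setminus b}=\pi_i\ang{S_i\cap A'}.$$
In both cases $|S_i\setminus A'|=(d_i-\dim\pi_iV)_+$, which is the least value possible in any selection. Our selection uses all of $A\setminus A'$, so every selection in $A$ does. Then every selection uses $j$, a contradiction.
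\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm-main} (i) and (ii)]
Fix two ends at $0$ and $1$. This embeds $M$ in $(\PP^1)^{m+n-2}$. For general parameters and each $i$, consider the closure of the locus \eqref{eq-inc}, and the closure of the locus defined by the $k_i$ equations for $\psi_i$. As $(\PP^1)^{m+n-2}$ is homogeneous, $N(\cP)$ is at most the intersection number of all these cycles \cite[\S12.2]{Fu}. This number is a sum over the ways of distributing the variables among the cycles. A cycle receiving a set $E$ of variables contributes its number of points when the other variables take general values. We list the possibilities.
\begin{itemize}[label=$\ast$]
\item Equation \eqref{eq-inc} with $E\subset J$ is binomial in the $z_i-z_j$. It contributes at most $|\det(\pi_iv_j)_{j\in E}|$.
\item For \eqref{eq-inc} with $E=\{i\}\cup S$, $S\subset J$, isolated solutions require $\xi_{i,S}\neq0$. Write $\xi_{i,S}=g\xi$ with $\xi$ primitive. Eliminating the $z_j$, $j\in S$, leaves $\prod_l(z_i-z_l)^{\xi(v_l)}=\text{const}$. This has at most $\sum_l|\xi(v_l)|$ isolated roots, and each of them extends in at most $g$ ways. The contribution is at most $\sum_l|\xi_{i,S}(v_l)|$. Any other $E$ contains a variable that does not occur in \eqref{eq-inc}, and contributes zero.
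\item The equations for $\psi_i$ with $i\notin E$ are linear in the $1/(z_a-z_i)$, or in the $z_a$ if $i=0$. They contribute at most $1$.
\item If $i\in E$, linear elimination leaves one equation $\sum\lambda'_a/(z_a-z_i)=0$ for $z_i$. The contribution is at most $m+n$.
\end{itemize}
There are at most $4^n$ ways to specify which cases occur. Fix one, with $s$ markings in the last case. The products of the incidence contributions add up to at most $W(\cP)$. Given the variables used by the incidence conditions, the $\psi$-conditions contribute at most
$$(m+n)^s\,\frac{(K-s)!\,2^K}{\prod k_i!}\leq 2^K\frac{(m+n)^s}{s!}\multi\leq2^me^{m+n}\multi.$$
As $4e<11$, this proves (i). If $\delta(\cP)<0$, there is no selection by Lemma \ref{lem-selection}. So $W(\cP)=0$, and (ii) follows.
\end{proof}

\begin{expl}\label{ex-conics}
Conics in $\PP^3$ through four points give a problem with $m=8$, $n=3$ and $\delta(\cP)=3$. Since conics are planar, $N(\cP)=0$. So the Hall inequalities alone do not imply positivity.
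\end{expl}

\begin{rem}
A power of $H$ is needed in (iii). Take $r=2$, $K=0$ and point constraints. Let three ends form a triangle of fixed shape and of size $R\to\infty$, and keep the other $m-3\geq2$ ends fixed. Then $W(\cP)$ has order $R^{m+1}$. Fixing two of the large ends at $0$ and $1$ in the proof above shows that $N(\cP)$ has order at most $R^{m-1}$.
\end{rem}

\section{Sending a constraint to infinity}\label{sec-infinity}

For $Y\subset J$ we write $v_Y=\sum_{j\in Y}v_j$. Let $i\geq1$, and let $B,T\subset J$ be disjoint with $|B|=d_i+1$ and $|T|=k_i$. Deleting the marking $i$ and replacing the ends in $B\cup T$ by the single end $v_{B\cup T}$ gives a new problem $\cP/(i,B,T)$. We call this a \emph{merge}, and set $[B]_i=|\det(\pi_iv_b)_{b\in B}|$.

Given a symmetric convex body $\Omega_i\subset\RR^{d_i+1}$, let $\theta_i(B)$ be the proportion of its volume lying in the cone spanned by the $\pi_iv_b$, $b\in B$.

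\begin{prop}\label{prop-merge}
Fix an end $*\in J$. Summing over the pairs $(B,T)$ that avoid $*$, we have
$$N(\cP)\geq2^{-r-k_i}\sum_{B,T}\theta_i(B)\,[B]_i\,N\big(\cP/(i,B,T)\big).$$
\end{prop}

\begin{proof}
Choose a subset $J_1\subset J\setminus\{*\}$ and a general vector $p\in\RR^{d_i+1}$. Call $(B,T)$ \emph{admissible} if $T\subset J_1$, $B\cap J_1=\emptyset$ and $p$ lies in the cone of $B$. We claim that
\begin{equation}\label{eq-admissible}
N(\cP)\geq\sum_{(B,T)\text{ admissible}}[B]_i\,N\big(\cP/(i,B,T)\big).
\end{equation}
The proposition follows by averaging over all $J_1$ and all $p\in\Omega_i$.

Take $\beta>0$ so small that, for every admissible pair,
$$p-\beta\pi_iv_T=\sum_{b\in B}\alpha_b\pi_iv_b\quad\text{with distinct }\alpha_b>\beta.$$
Normalize $z_i=0$ and $z_*=1$. For small real $t>0$, take $q_i=t^p$, and take the equations for $\psi_i$ to be
$$\sum_{a\in J_1}\frac{\lambda_{\ell a}}{z_a}+t^{-\beta}\lambda_{\ell*}=0\qquad(1\leq\ell\leq k_i).$$
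Here the $\lambda$'s, and the parameters of the other markings, are general and independent of $t$.

Fix an admissible pair. Substitute $z_b=t^{\alpha_b}y_b$ for $b\in B$, and $z_j=t^\beta y_j$ for $j\in T$. Multiply the equations for $\psi_i$ by $t^\beta$, and \eqref{eq-inc} for $i$ by $t^{-p}$. As $t\to0$, the system converges locally uniformly to a block triangular one:
\begin{itemize}[label=-]
\item The equations of the markings other than $i$ become those of $\cP/(i,B,T)$, with the new end at $0$ and with general parameters. They do not involve the $y$'s.
\item The equations for $\psi_i$ become $\sum_{j\in T}\lambda_{\ell j}/y_j+\lambda_{\ell*}=0$. They have one solution, whose coordinates are non-zero and distinct.
\item Equation \eqref{eq-inc} for $i$ prescribes $\prod_{b\in B}y_b^{\pi_iv_b}$. It has $[B]_i$ solutions in $(\CC^*)^B$.
\end{itemize}
All these solutions are non-degenerate, so they persist for small $t$. They then lie in $M$, because the exponents $\alpha_b$ and $\beta$ are distinct. Different pairs give different solutions: $B\cup T$ is the set of ends tending to $0$, and $T$ is its intersection with $J_1$. This proves \eqref{eq-admissible}.
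\end{proof}

\begin{expl}
For plane conics through five points, $N(\cP)=(2!)^3=8$. If $p$ lies in the cone of $(-1,0)$ and $(0,-1)$, there are four admissible sets $B$. Each leads to conics through four points and a torus fixed point, with labelled count $2$. So \eqref{eq-admissible} is an equality here.
\end{expl}

\section{The lower bound}\label{sec-lower}

We shall only merge part of the data. So let a set $A$ of \emph{active ends} and a set $I\subset\{1,\dots,n\}$ of \emph{active markings} be given, and put $\nu=|I|$. A merge is active if $i\in I$ and $B\cup T\subset A$. The new end is then declared active.

For a linear form $\xi$, let $\|\xi\|_*=\sum_{l\in A}|\xi(v_l)|$. On $\ang{A}$, this is dual to the norm $\|\cdot\|$ whose unit ball is the zonotope $\sum_{j\in A}[-v_j,v_j]$. We have
\begin{equation}\label{eq-auerbach}
\sum_{j\in A}\|v_j\|\leq r.
\end{equation}
Indeed, Auerbach's lemma gives a basis $(e_a)$ with $\|e_a\|=\|e_a^*\|_*=1$, and $\|v_j\|\leq\sum_a|e_a^*(v_j)|$.

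A \emph{configuration} $\sigma$ is a family of disjoint sets $S_i,T_i\subset A$, $i\in I$, of sizes $d_i$ and $k_i$. Writing $\xi_i=\xi_{i,S_i}$, we set
$$w(\sigma)=\prod_{i\in I}2^{-k_i}\|\xi_i\|_*,\qquad F(\cP)=\sum_\sigma w(\sigma).$$
If $w(\sigma)>0$, we put $\eta_i=\xi_i/\|\xi_i\|_*$.

\subsection{Choosing the direction of the degeneration}

Proposition \ref{prop-merge} is only useful if the cones that matter are wide. This can be arranged for most configurations.

\begin{lem}\label{lem-angles}
Assume $F(\cP)>0$. The bodies $\Omega_i$, $i\in I$, can be chosen so that configurations of total weight at least $F(\cP)/2$ have the following property: at least $3\nu/4$ of the markings $i\in I$ satisfy
\begin{equation}\label{eq-wide}
\theta_i(S_i\cup\{l\})\geq c\,|\eta_i(v_l)|/\|v_l\|\qquad\text{for all $l\in A$ with }\eta_i(v_l)\neq0.
\end{equation}
\end{lem}

\begin{proof}
Let $\mu=|A|$ and $D'=\sum_{i\in I}d_i$. Let $W'=\sum\prod_i\|\xi_i\|_*$, summed over the selections for $I$ in $A$. Every selection extends to the same number of configurations, so we can ignore the sets $T_i$.

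\textbf{Step 1: the capacity.} The polynomial $g_i(x)=\sum_{B\subset A}[B]_i\prod_{b\in B}x_b$ is the volume of $\sum_jx_j[0,\pi_iv_j]$. Let
$$p_i(x)=\sum_{l\in A}\frac{\partial g_i}{\partial x_l}=\sum_{S}\|\xi_{i,S}\|_*\prod_{j\in S}x_j,\qquad Q(x)=\Big(\sum_jx_j\Big)^{\mu-D'}\prod_{i\in I}p_i(x).$$
Volume polynomials are Lorentzian. This class is closed under non-negative directional derivatives and under products, and its members are strongly log-concave \cite{BH}. Gurvits's theorem \cite[\S3.1]{Gu} states that, in a strongly log-concave form $Q$ of degree $\mu$ in $\mu$ variables, the coefficient of $\prod x_j$ is at least $\mu!\,\mu^{-\mu}\inf_{x>0}Q(x)/\prod x_j$. Here this coefficient is $(\mu-D')!\,W'$. Set
$$\mathrm{Cap}=\inf\Big\{\prod_ip_i(x)\Big/\prod_jx_j\ :\ x>0,\ \sum_jx_j=\mu\Big\}.$$
Since $\mu!/((\mu-D')!\,\mu^{D'})\geq e^{-D'}$, we get $W'\geq e^{-D'}\mathrm{Cap}$. On the other hand, if $\sum x_j=\mu$ and $|Y|=D'$, the inequality of arithmetic and geometric means gives
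\begin{equation}\label{eq-amgm}
\prod_{j\in A\setminus Y}x_j\leq e^{D'}.
\end{equation}
Therefore
\begin{equation}\label{eq-cap}
e^{-D'}\mathrm{Cap}\leq W'\leq e^{D'}\mathrm{Cap}.
\end{equation}
We fix a point $x$ realizing $\mathrm{Cap}$ up to a factor $2$.

\textbf{Step 2: the bodies.} Put $t_i=g_i(x)/p_i(x)$ and $\Omega_i=\sum_j(x_j+t_i)[-\pi_iv_j,\pi_iv_j]$. Let $|v|_i$ be the norm of $\pi_iv$ for the unit ball $\Omega_i$. Log-concavity gives $g_i(x+t_i\mathbf 1)\leq e\,g_i(x)$. Using also \eqref{eq-auerbach} for the zonotope $\Omega_i$, we obtain
\begin{equation}\label{eq-bodies}
\vol\Omega_i\leq2^re\,t_ip_i(x),\qquad\sum_j(x_j+t_i)|v_j|_i\leq r,\qquad t_i|v|_i\leq\|v\|.
\end{equation}
For a selection, let
$$\gamma_i=\frac{\|\xi_i\|_*}{p_i(x)\prod_{j\in S_i}|v_j|_i}.$$
Let $B=S_i\cup\{l\}$. The simplex with vertices $0$ and $\pi_iv_b/|v_b|_i$, $b\in B$, lies in $\Omega_i$. Hence
$$\theta_i(B)\geq\frac{|\xi_i(v_l)|}{r!\,\vol\Omega_i\prod_{b\in B}|v_b|_i}\geq c\,\gamma_i\frac{|\eta_i(v_l)|}{\|v_l\|}.$$
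By \eqref{eq-auerbach}, the last fraction is at least $1/r$ for some $l$. As $\theta_i\leq1$, it follows that $\gamma_i\leq C$.

\textbf{Step 3: averaging.} Choose a selection with probability $\prod_i\|\xi_i\|_*/W'$. By \eqref{eq-amgm}, \eqref{eq-cap} and \eqref{eq-bodies}, the expectation of $\prod_i\gamma_i^{-1}$ is at most
$$\frac{\prod_ip_i(x)}{W'}\sum_{(S_i)}\prod_i\prod_{j\in S_i}|v_j|_i\leq\frac{e^{D'}\prod_ip_i(x)}{W'\prod_jx_j}\prod_i\Big(\sum_jx_j|v_j|_i\Big)^{d_i}\leq2(e^2r)^{D'}.$$
So $\prod_i\gamma_i\geq c^\nu$ with probability at least $1/2$. As all $\gamma_i\leq C$, at least $3\nu/4$ of them are then bounded below by a positive constant.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{prop-step}
There are constants $c>0$ and $n_0$, depending only on $r$, with the following property. Assume that $A\neq J$ and $\nu\geq n_0$, and let $\kappa>0$. If $N(\cP')\geq\kappa F(\cP')$ for every $\cP'$ obtained from $\cP$ by an active merge, then $N(\cP)\geq c\kappa F(\cP)$.
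\end{prop}

\begin{proof}
We can assume $F(\cP)>0$. Choose the $\Omega_i$ as in Lemma \ref{lem-angles}, and take $*\notin A$. Adding up the inequalities of Proposition \ref{prop-merge} for $i\in I$, we get $\nu N(\cP)\geq2^{-r}\kappa\Sigma$, with
$$\Sigma=\sum_{i,B,T,\sigma'}2^{-k_i}\theta_i(B)\,[B]_i\,w(\sigma').$$
Here $\sigma'$ runs over the configurations of $\cP/(i,B,T)$. We have to show that $\Sigma\geq c\nu F(\cP)$.

\textbf{Step 1: producing terms of $\Sigma$.} Let $\sigma$ be one of the configurations of Lemma \ref{lem-angles}. Call $i\in I$ \emph{good} if it satisfies \eqref{eq-wide} and
\begin{equation}\label{eq-light}
\sum_{j\in S_i\cup T_i}\|v_j\|\leq4r/\nu.
\end{equation}
By \eqref{eq-auerbach}, at least $\nu/2$ markings are good. Put $s_i=v_{S_i\cup T_i}$. For a good $i$ and an end $l\in A\setminus(S_i\cup T_i)$, consider the merge with $B=S_i\cup\{l\}$ and $T=T_i$. Its new end is $u=v_l+s_i$. We turn the remaining sets of $\sigma$ into a configuration $\sigma'$ by either of two rules.
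\begin{enumerate}[label=(\alph*)]
\item Put the new end in the place of $l$.
\item If $l\in S_{h_0}$, pick a good $h\notin\{i,h_0\}$ and $j\in S_h\cup T_h$. Put $j$ in the place of $l$, and the new end in the place of $j$.
\end{enumerate}
A given term of $\Sigma$ arises at most $r$ times from (a), since $\sigma$ is recovered once $l\in B$ is known. It arises at most $r^2\nu$ times from (b). Indeed, we also need to know $j$, which is one of the at most $r\nu$ ends in the sets $S$ of $\sigma'$.

By \eqref{eq-light}, the merge multiplies $\|\xi\|_*$ by at least $1-8r/\nu$, for every linear form $\xi$. So, up to a constant factor, we may compute $w(\sigma')$ with the old norm. Let $a_{il}=\eta_i(v_l)^2/\|v_l\|$, with $a_{il}=0$ if $v_l=0$. By \eqref{eq-wide}, the term of $\Sigma$ that we produced is at least
$$c\,w(\sigma)\,a_{il}\,\rho,$$
where $\rho$ is the factor by which the substitutions change the product of the dual norms.

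If $l$ lies in none of the sets $S$, rule (a) gives $\rho_{il}=1$. If $l\in S_{h_0}$, let $G_l(v)$ be the dual norm of the form obtained from $\xi_{h_0}$ by replacing $v_l$ with $v$, divided by $\|\xi_{h_0}\|_*$. This is a seminorm in $v$, and $G_l(v_l)=1$. Rule (a) gives $\rho_{il}=G_l(u)$. Rule (b) gives
\begin{equation}\label{eq-ruleb}
\rho_{ilhj}\geq G_l(v_j)\,\min\Big(1,\frac{\nu}{4r}|\eta_h(u)|\Big).
\end{equation}
This is clear if $j\in T_h$. If $j\in S_h$, the new form $\xi'_h$ satisfies $|\xi'_h(v_j)|=|\xi_h(u)|$. Hence $\|\xi'_h\|_*\geq|\xi_h(u)|/\|v_j\|$, and \eqref{eq-light} for $h$ gives \eqref{eq-ruleb}.

It is now enough to prove, for each of our configurations $\sigma$, that
\begin{equation}\label{eq-goal}
\sum_{i,l}a_{il}\Big(\rho_{il}+\frac1\nu\sum_{h,j}\rho_{ilhj}\Big)\geq c\nu.
\end{equation}

\textbf{Step 2: many similar markings.} Let $\varepsilon=1/(128r^2)$. The unit sphere of a normed space of dimension at most $r$ is covered by a bounded number of sets of diameter $\varepsilon$. So there is a set $I'$ of at least $c\nu$ good markings with $\|\eta_i-\eta_h\|_*\leq\varepsilon$ for all $i,h\in I'$. For large $n_0$, removing two elements from a set of size at least $|I'|/8$ still leaves $c\nu$ elements.

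Suppose first that at least half of the $h\in I'$ satisfy $\sum_{l\in T_h}|\eta_h(v_l)|\geq1/(16r\nu)$. For such an $h$ and any other $i\in I'$, \eqref{eq-light} gives $\sum_{l\in T_h}|\eta_i(v_l)|\geq1/(32r\nu)$. By Cauchy--Schwarz and \eqref{eq-light}, $\sum_{l\in T_h}a_{il}\geq c/\nu$. These terms have $\rho_{il}=1$. Summing over $i$ and $h$ gives \eqref{eq-goal}.

Otherwise, we remove these markings from $I'$. Since $\eta_i$ vanishes on the ends in $S_i$, we then have
\begin{equation}\label{eq-small}
|\eta_h(s_i)|\leq|\eta_i(v_{T_i})|+\varepsilon\|s_i\|\leq\frac3{32r\nu}\qquad\text{for all }i,h\in I'.
\end{equation}

\textbf{Step 3: repairing cancellations.} Let $\eta$ be one of the $\eta_i$, $i\in I'$. Let $\Lambda$ be the set of $l\in A$ with $|\eta(v_l)|\geq\|v_l\|/(4r)$ which, if they lie in one of the sets $S$, also satisfy $|\eta(v_l)|\geq1/(4r\nu)$. We have $\sum_{l\in A}|\eta(v_l)|=1$, and each of the two conditions removes at most $1/4$ from this sum. For $l\in\Lambda$ and $i\in I'$, we have $|\eta_i(v_l)|\geq|\eta(v_l)|/2$, and hence $a_{il}\geq|\eta(v_l)|/(16r)$.

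Fix $l\in\Lambda$, and let $I_l$ be the set of $i\in I'$ with $l\notin S_i\cup T_i$. It remains to show that the sum over $i\in I_l$ of the bracket in \eqref{eq-goal} is at least $c\nu$. If $l$ is in none of the sets $S$, this holds because $\rho_{il}=1$. If $l\in S_{h_0}$ and $G_l(v_l+s_i)\geq1/2$ for at least half of the $i\in I_l$, rule (a) suffices again. In the remaining case, at least half of the $h\in I_l$ satisfy $G_l(v_l+s_h)<1/2$, and therefore
$$\sum_{j\in S_h\cup T_h}G_l(v_j)\geq G_l(s_h)>\frac12.$$
Moreover, \eqref{eq-small} gives
$$|\eta_h(v_l+s_i)|\geq\frac1{8r\nu}-\frac3{32r\nu}=\frac1{32r\nu}\qquad\text{for all }i,h\in I_l.$$
So \eqref{eq-ruleb} yields $\sum_{h,j}\rho_{ilhj}\geq c\nu$ for every $i\in I_l$. This proves \eqref{eq-goal}.
\end{proof}

\subsection{The last markings}

The induction stops when fewer than $n_0$ active markings are left, and we have no control over the active ends at that point. In view of Example \ref{ex-conics}, the remaining problem could have no solution. The next lemma prevents this.

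\begin{lem}\label{lem-reserve}
There is a constant $C_1=C_1(r)$ with the following property. Let $\cP$ have non-zero ends and $\delta(\cP)\geq C_1$, and assume that $k_0\geq rn_0$ or $K<rn_0$. Then there are a set $R$ of ends and a set $I_R\subset\{1,\dots,n\}$ of markings, both of size at most $C_1$, such that:
\begin{enumerate}[label=(R\arabic*)]
\item $k_i=0$ for $i\in I_R$, and $2\leq|R|\leq2+k_0+\sum_{i\in I_R}d_i$;
\item $\sum_{j\in R}|\xi(v_j)|\leq\frac12\sum_{j\in J}|\xi(v_j)|$ for every linear form $\xi$;
\item if the complements of $R$ and $I_R$ are declared active, and $\cP'$ is obtained by active merges, has fewer than $n_0$ active markings and satisfies $F(\cP')>0$, then $N(\cP')\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
We start with three observations. First, if $V$ is a hyperplane, $\delta(V)$ is the number of ends outside $V$. So every hyperplane misses at least $C_1$ ends. Second, among $2rq$ disjoint sets of ends, some $q$ have a union satisfying (R2): take those of smallest total norm, and use \eqref{eq-auerbach} with $A=J$. Third, to prove (R3) we may move all $\psi$-classes to the marking $0$, by Lemma \ref{lem-psi}(ii). By Proposition \ref{prop-merge} and Lemma \ref{lem-psi}(i), it is then enough to remove all other markings by successive merges with $[B]_i\neq0$ and $T=\emptyset$. An end $*\notin B$ always exists, since every problem has at least two ends.

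If $k_0\geq rn_0$, take $I_R=\emptyset$, and let $R$ be a union of $n_0$ disjoint bases of $\RR^r$ satisfying (R2). In $\cP'$, choose a selection $(S_i)$ for the active markings in the active ends. Merge each $S_i$ with an end on which $\xi_i$ does not vanish, using a different basis for each $i$. This proves (R3). From now on we assume $K<rn_0$.

\textbf{Step 1: chains.} A \emph{chain} $X$ consists of an end $v$, distinct markings $i_1,\dots,i_s$ with $s\leq r$, $k_{i_t}=0$ and $d_{i_t}\geq1$, and disjoint sets of further ends $B_1,\dots,B_s$ with $[B_t]_{i_t}\neq0$. Setting $V_1=\RR v$ and $V_{t+1}=\ang{B_1\cup\dots\cup B_t}$, we require that $\pi_{i_t}V_t\neq0$ for $t\leq s$, and $V_{s+1}=\RR^r$.

If $C_1$ is large, there are as many disjoint chains as we like. To see this, fix a selection $(S_i)$ of $\cP$, which exists by Lemma \ref{lem-selection}. Let $0\neq V\neq\RR^r$. At least $C_1+\sum_{\pi_iV=0}d_i$ ends lie outside $V$, and only $K+2$ ends are unused. So at least $C_1-K-2$ ends outside $V$ belong to sets $S_i$ with $\pi_iV\neq0$. Thus there is an $i$ with $k_i=0$, $\pi_iV\neq0$ and $\ang{S_i}\not\subset V$, such that $i$ and $S_i$ avoid any given bounded set of markings and ends. Adding to $S_i$ a fresh end outside $\ker\xi_{i,S_i}$ gives the next set $B_t$.

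\textbf{Step 2: identical copies of one chain.} To each pair $e=(t,b)$ with $b\in B_t$, we attach the marking $i_t$, the set $B_t\setminus b$, its sum $s_e$ and the form $\xi_e=\xi_{i_t,B_t\setminus b}$. As $|B_t|\geq2$, the $s_{(t,b)}$ span $\ang{B_t}$. Order each $B_t$ so that $\xi_{(t,b)}$ is non-zero on $V_t$ for the first $b$, and order the pairs lexicographically.

Imagine that we had many copies of $X$. Given non-negative integers $\alpha=(\alpha_e)$, start with the end $v$ and, for each $e$ in turn, merge $\alpha_e$ copies of the set of $e$ into it, one at a time. The result is $u(\alpha)=v+\sum\alpha_es_e$. Since $\xi_e(s_e)=0$, all determinants of these merges are non-zero provided that
$$\ell_e(\alpha)=\xi_e\Big(v+\sum_{e'<e}\alpha_{e'}s_{e'}\Big)\neq0\quad\text{for all }e.$$
No $\ell_e$ vanishes identically. For the first pair of $B_t$, this follows from the choice of the order. For a later pair, $\xi_e$ is non-zero on the sum attached to the first pair of $B_t$. Moreover, $u$ is a surjective affine map to $\RR^r$.

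We look for an integer $g$ and vectors $\alpha^0,\dots,\alpha^{rn_0}$ with entries in $\{0,\dots,g\}$ such that
\begin{itemize}[label=-]
\item all $\ell_e(\alpha^\tau)$ and $\ell_e(g\mathbf 1-\alpha^\tau)$ are non-zero;
\item any $r+1$ of the $u(\alpha^\tau)$ are affinely independent.
\end{itemize}
This asks for the non-vanishing of a non-zero polynomial in the $\alpha^\tau$, whose degree is bounded independently of $g$ and $X$. Hence there is a solution when $g$ is this degree bound.

So two copies of $v$, together with $g$ copies of each pair $e$, can be merged into two ends in $rn_0+1$ ways. In the way $\tau$, the first $\alpha^\tau_e$ copies of $e$ go to the first end, and the others go to the second. The values taken by the first end are in affinely general position.

\textbf{Step 3: distinct chains.} Let $q$ be the total number of copies used in Step 2. Now take these $q$ items from $q$ chains $X_1,\dots,X_q$ having the same sizes $|B_t|$, and perform the same merges. Let $\Phi(X_1,\dots,X_q)$ be the product of the determinants of all these merges and of the determinants expressing general position. It is a polynomial in the entries of the ends and of the $\pi_i$, and $\Phi(X,\dots,X)\neq0$. It depends only on the $|B_t|$ and the $\alpha^\tau$, for which the number of choices is bounded. So we can find as many disjoint chains as we like that yield the same $\Phi$, and whose union satisfies (R2).

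We claim that $\Phi\neq0$ on some $q$ distinct chains among them. Let $\phi(X)\in\RR^f$ be the vector of all monomials of degree at most $\deg\Phi$ in the entries of $X$. Then $\Phi$ is a multilinear function of $\phi(X_1),\dots,\phi(X_q)$. Starting with $f^2q$ chains, pick successively $fq$ disjoint groups, each of which is mapped by $\phi$ to a basis of the span of all the chains not picked before. These spans decrease and are non-zero, so $q$ of them coincide. Take $X$ in one of these $q$ groups, and expand the $q$ arguments of $\Phi(X,\dots,X)$ in the $q$ bases. Some term is non-zero, which proves the claim.

Let $R$ and $I_R$ consist of the ends and markings of the $q$ items taken from these chains. Then $|R|=2+\sum_{i\in I_R}d_i$, so (R1) and (R2) hold. For (R3), choose a selection $(S_i)$ for the active markings of $\cP'$ in its active ends. These sets can be merged one after the other into an end $u$, provided that
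$$\xi_i\Big(u+\sum_{h<i}v_{S_h}\Big)\neq0\quad\text{for all }i.$$
This excludes fewer than $n_0$ affine hyperplanes. Each of them contains at most $r$ of the $rn_0+1$ values of the first end. So one of our ways of merging the reserve produces a suitable $u$, and all markings are removed.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm-main} (iii)]
Assume $\delta(\cP)\geq C_1$. The ends span $\RR^r$ and a selection exists, so $W(\cP)>0$. If $K\geq rn_0$, we apply Lemma \ref{lem-psi}(iii) at most $rn_0$ times to reach $k_0\geq rn_0$. This leaves $W$ unchanged, and costs a factor $(m+n)^C$ in $N$ and in the multinomial coefficient. So we can take $R$ and $I_R$ as in Lemma \ref{lem-reserve}, with complements $A$ and $I$.

\textbf{Step 1: from $F$ to $N$.} The ends of a problem obtained by merges are sums of disjoint sets of original ends. So all its dual norms $\|\xi_i\|_*$ are at most $m^rH$. If it has fewer than $n_0$ active markings, then
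$$F\leq\kappa_0^{-1},\qquad\text{where }\kappa_0^{-1}=(2n_0+1)^m(m^rH)^{n_0}.$$
By (R3), such a problem satisfies $N\geq\kappa_0F$. Proposition \ref{prop-step} and induction on the number of active markings give
$$N(\cP)\geq c^n\kappa_0F(\cP).$$

\textbf{Step 2: from $W$ to $F$.} For $J'\subset J$, let $W(J')$ be the sum of $\prod_{i\in I}\sum_{l\in J}|\xi_i(v_l)|$ over the selections for $I$ in $J'$. Each marking of $I_R$ contributes a factor at most $m^rH$, so $W(\cP)\leq(m^rH)^{C_1}W(J)$.

There is a selection for $I$ in $A$. Indeed, the inequality of Lemma \ref{lem-selection}(i) follows from (R1) for $V=0$, follows from $\delta(\cP)\geq|R|$ for $0\neq V\neq\RR^r$, and is trivial for $V=\RR^r$. So we can remove the ends of $R$ one at a time by Lemma \ref{lem-selection}(ii). The exchange changes at most $r+1$ factors of the weight, each of which is an integer between $1$ and $mH$. It can be undone if the path is known. Hence
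$$W(J')\leq(m+1)^{r+2}(mH)^{r+1}\,W(J'\setminus\{j\})\qquad\text{for }A\subset J',\ j\in J'\cap R.$$
It follows that $W(A)\geq(mH)^{-C}W(\cP)$.

By (R2), restricting the sums over $l$ to $A$ costs at most a factor $2^n$. By (R1), each selection in $A$ leaves at least $K-k_0=\sum_{i\in I}k_i$ ends of $A$ unused. So it extends to at least $(K-k_0)!/\prod_{i\in I}k_i!\geq2^{-K}\multi$ configurations. Therefore
$$F(\cP)\geq2^{-n}4^{-K}(mH)^{-C}\multi W(\cP).$$
As $K\leq m$, the two steps together prove the lower bound.
\end{proof}

\section{Practical cases of the estimate}\label{sec-cases}

\subsection{Non-linear constraints}

\begin{lem}\label{lem-cycles}
Let $\Xi_1,\dots,\Xi_n$ be tropical fans with positive weights and of positive codimension. For each choice $\tau$ of a maximal cone in every $\Xi_i$, let $\omega_\tau$ be the product of their weights, and let $\cP_\tau$ be the problem whose constraints are their linear spans. Then
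$$\max_\tau\ \omega_\tau N(\cP_\tau)\leq\ang{\psi^{k_0}P,\psi^{k_1}\Xi_1,\dots,\psi^{k_n}\Xi_n}_\Delta\leq\sum_\tau\omega_\tau N(\cP_\tau).$$
\end{lem}

\begin{proof}
The evaluation map sends the tropical cycle $\prod\psi_i^{k_i}$ to a fan with non-negative weights. The invariant counts, with multiplicities, its intersection points with a general translate of $P\times\prod\Xi_i$. Replacing cones by their spans can only add points, which gives the upper bound. Conversely, a general translate of the span of $\tau$ gives finitely many points. Sliding the translation along this span, we can place all of them in the interior of the translated cone. This gives the lower bound.
\end{proof}

\subsection{Toric surfaces}

Let $r=2$. For $u\in\ZZ^2$, put $w(u)=\sum_l|\det(u,v_l)|$. For a tropical fan curve $L$, let $w(L)$ be the sum of the $w(u)$ over the weighted directions $u$ of its rays. We write $e_a$ for the elementary symmetric polynomial of degree $a$.

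\begin{coro}\label{cor-surface}
Assume that every line through the origin misses at least $C$ ends of $\Delta$. Impose $a+1$ points and $b$ tropical curves $L_1,\dots,L_b$, paired with arbitrary powers of $\psi$ of total degree $K=m-a-2$. If $L_i$ has $\rho_i$ rays, the invariant equals
$$\boxed{\ \multi\ a!\ e_a\big(w(v_1),\dots,w(v_m)\big)\ \prod_{i=1}^bw(L_i)\ }$$
up to a factor $\exp O(m+\log H+\sum\log\rho_i)$. Here $H$ bounds the determinants of the ends with each other and with the primitive directions of the rays.
\end{coro}

\begin{proof}
For a line $V$, $\delta(V)$ is the number of ends outside $V$. In a selection, each of the $a$ points chooses one end $v_j$, with weight $w(v_j)$. A linear constraint of primitive direction $u$ chooses the empty set, with weight $w(u)$. We conclude by Theorem \ref{thm-main} and Lemma \ref{lem-cycles}.
\end{proof}

\begin{expl}
For plane curves of degree $d$ and standard tropical lines, we have $w(v_j)=2d$, $w(L)=6d$ and $a=3d-2-K$. So $a!\,e_a=d^{2a}e^{O(d)}$. Dividing by the $(d!)^3$ labellings of the ends gives the formula of the introduction. In particular,
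$$\ang{\psi^kL}_d=d^{\,3d-2k}e^{O(d)},\quad\text{uniformly in }0\leq k\leq3d-2.$$
\end{expl}

\subsection{Point constraints in any dimension}

\begin{coro}
Assume that all $n+1$ constraints are points, and that every subspace of dimension $s$, $0<s<r$, misses at least $n(r-1-s)+C$ ends. Let $|\cdot|$ be the Euclidean norm. Then, with $D=n(r-1)$,
$$N(\cP)=\multi\ D!\inf_{g\in SL_r(\RR)}\Big[e_D\big(|gv_1|,\dots,|gv_m|\big)\Big(\sum_j|gv_j|\Big)^n\Big]\cdot e^{O(m+\log H)}.$$
\end{coro}

\begin{proof}
We compare $W(\cP)$ with $D!$ times the infimum. By Hadamard's inequality, the first is at most the second. Conversely, run Steps 1 and 2 of the proof of Lemma \ref{lem-angles} with all ends and markings active and $\pi_i=\mathrm{id}$. All the $\Omega_i$ coincide. By John's theorem, there is a $g\in SL_r(\RR)$ with $|gv|\leq C(\vol\Omega_1)^{1/r}|v|_1$ for all $v$. By \eqref{eq-amgm} and \eqref{eq-bodies},
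$$D!\,e_D\big((|v_j|_1)_j\big)\leq\frac{(er)^D}{\prod_jx_j},\qquad\sum_j|v_j|_1\leq\frac r{t_1}.$$
Since $D+n=rn$, the product of $D!$ and the bracket at $g$ is at most
$$\frac{C^n(\vol\Omega_1/t_1)^n}{\prod_jx_j}\leq\frac{C^np_1(x)^n}{\prod_jx_j}\leq C^nW(\cP).\qedhere$$
\end{proof}

\subsection{An approximation algorithm}

The following is an analogue for curves of Gurvits's approximation of mixed volumes \cite{Gu2}.

\begin{coro}
Fix $r$. For problems with $\delta(\cP)\geq C$, a deterministic algorithm computes $N(\cP)$ up to a factor $C^{m+n}H^C$, in time polynomial in $m$, $n$ and the bit size of the $v_j$ and $\pi_i$.
\end{coro}

\begin{proof}
By Theorem \ref{thm-main} and \eqref{eq-cap}, it is enough to compute $\inf_{x>0}Q(x)/\prod x_j$ up to a factor $2$, with all ends and markings active. Each $p_i$ has at most $m^{r-1}$ terms, so $Q$ can be evaluated in polynomial time. For a form with non-negative integer coefficients given by an evaluation oracle, this infimum can be approximated in polynomial time \cite[Lemma 3.6]{SV}.
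\end{proof}

\end{document}
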